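\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\title[Volume of a simplex and the areas of its two-faces]{Volume of a simplex and the areas of its two-faces: short proofs of Gaifullin's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gaifullin found the degree of the squared volume of an $n$-simplex over the field generated by the squared areas of its $2$-faces. He also showed that the volume is integral over the ring generated by these areas exactly when $n$ is even and at least~$6$. We give short proofs of both results, in which every computation can be done by hand. The degree for $n\ge 5$ is obtained by differentiating Heron's formula twice, and the degree for $n=4$ from the small cuts of the Petersen graph. Integrality is deduced from the degeneracy of skew-symmetric matrices of odd order.
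\end{abstract}

\maketitle

\section{Introduction}

Consider a simplex $\Delta^n\subset\R^n$, $n\ge 3$, whose vertices $p_i$ are indexed by $I=\{0,\ldots,n\}$. Write $V$ for its volume, $A_{ijk}$ for the areas of its $2$-faces, and $s_{ij}$ for the squares of its edge lengths, with $s_{ii}=0$. The squares $W=V^2$ and $S_{ijk}=A_{ijk}^2$ are given by the Gram and Heron formulae
\begin{gather}
(n!)^2\,W=\det G,\qquad G=\tfrac12\bigl(s_{0i}+s_{0j}-s_{ij}\bigr)_{i,j=1}^n,\label{eq_Gram}\\
16S_{ijk}=\theta(s_{ij},s_{jk},s_{ki}),\qquad \theta(a,b,c)=2ab+2bc+2ca-a^2-b^2-c^2.\label{eq_Heron}
\end{gather}
We treat the $s_{ij}$, $i<j$, as independent variables. Let $K_1$ be the field they generate over~$\Q$, let $\F$ be its algebraic closure, and let $K_2\subset K_1$ be the subfield generated by all~$S_{ijk}$.

To what extent do the areas determine the volume? For $n\ge4$, a theorem of Mohar and Rivin~\cite{MoRi10} implies that $W$ is algebraic over~$K_2$. Its degree was computed by Gaifullin.

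\begin{theorem}[Gaifullin~\cite{Gai13}]\label{theorem_degree_W}
The minimal polynomial of $W$ over $K_2$ has degree $32$ for $n=4$, degree $1$ for even $n\ge 6$, and degree $2$ for odd $n\ge 5$. In the last case $W^2\in K_2$.
\end{theorem}

By Sabitov's theorem~\cite{Sab98}, the volume of a simplicial polyhedron in $\R^3$ is a root of a \emph{monic} polynomial whose coefficients are polynomials in the edge lengths. This suggests asking whether $V=\sqrt W$ is integral over the $\Q$-algebra $R_2\subset\F$ generated by all $A_{ijk}=\sqrt{S_{ijk}}$.

\begin{theorem}[Gaifullin~\cite{Gai13}]\label{theorem_integral}
The volume $V$ is integral over $R_2$ for every even $n\ge 6$, and for no other $n\ge 3$.
\end{theorem}

The purpose of this paper is to simplify the proofs of these two theorems. The further results of~\cite{Gai13}, such as those on the leading coefficients of non-monic relations, are not treated here. We know of no proofs other than the original ones. The case $n=4$ has since been studied by computer in~\cite{AsBr24} and~\cite{ABH24}. In particular, Asante and Brysiewicz~\cite{AsBr24} find numerically that $[K_1:K_2]=64$ and certify the lower bound.

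The original proof of Theorem~\ref{theorem_degree_W} builds on McMullen's study~\cite{McM00} of equiareal simplices. It examines the map $(s_{ij})\mapsto(S_{ijk})$ over a point where all the areas are equal, using perturbation estimates for complex tetrahedra and computations with Jacobian matrices of sizes $10\times10$ and $20\times15$. For $n=4$ we keep Gaifullin's plan: the choice of this point, the list of its $64$ pre-images, and the use of $W$ to single out the regular simplex are his. However, one identity and one lemma on the Petersen graph now replace the case analysis, the estimates, and the Jacobians. For $n\ge5$ we argue differently, by comparing overlapping $4$-faces. This is similar in spirit to Tanigawa's derivation~\cite{Tan15} of the global rigidity of a graph from the rigidity of its vertex-deleted subgraphs.

For Theorem~\ref{theorem_integral} we use, as does~\cite{Gai13}, the valuative criterion of integrality, which was brought into this subject by Connelly, Sabitov, and Walz~\cite{CSW97}. In~\cite[Sections~4--8]{Gai13} the relevant valuations are classified into two types, and a determinant is estimated block by block for each type. We need no such classification. We project the simplex along a suitable longest edge and show that the Gram matrix of the projection, after its rows are rescaled, is almost skew-symmetric. This accounts for the parity of~$n$. The same matrix has bounded minors of all orders $\ge4$, which accounts for the condition $n\ge6$.

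Section~\ref{section_degree} contains the proof of Theorem~\ref{theorem_degree_W}. The remaining sections are independent of it. Section~\ref{section_negative} deals with the dimensions in which integrality fails, section~\ref{section_valuations} studies the projected Gram matrix, and section~\ref{section_final} completes the proof of Theorem~\ref{theorem_integral}.

\section{Degree of the squared volume}\label{section_degree}

\begin{theorem}[Gaifullin~\cite{Gai13}]\label{theorem_fields}
We have $[K_1:K_2]=64$ for $n=4$, and $[K_1:K_2]=2$ for $n\ge5$.
\end{theorem}

Let $n=4$ until further notice. Define $\varphi\colon\C^{10}\to\C^{10}$ by $\varphi(s)=(16S_{ijk}(s))$, and let $\tau=(3,\ldots,3)=\varphi(1,\ldots,1)$. We regard $s$ as a labelling of the edges of~$\Delta^4$. Call a labelling, with values in any set, \emph{balanced} if in each of the five tetrahedra of $\Delta^4$ at most one pair of opposite edges carries two different labels.

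\begin{lem}\label{lem_balanced}
Every balanced labelling has one of the following forms, where the labels $a,b,x,y$ need not be distinct:
\begin{itemize}
\item[(A)] two disjoint edges have labels $x$ and $y$, and the other eight have label~$a$;
\item[(B)] the edges of a $5$-cycle have label $a$, and the edges of the complementary $5$-cycle have label~$b$.
\end{itemize}
\end{lem}

\begin{proof}
Take the edges of $\Delta^4$ as \emph{nodes}, and join two nodes by a \emph{link} if they are disjoint. The result is the Petersen graph. It is cubic, its shortest cycles are pentagons, and their node sets are the edge sets of the twelve $5$-cycles in~$\Delta^4$. Call a link \emph{broken} if its ends have different labels. Every link belongs to a tetrahedron, and every tetrahedron has at most one broken link. So at most five links are broken.

Suppose that some union $X$ of level sets of the labelling has $3$, $4$, or $5$ nodes. All links leaving $X$ are broken. If $X$ induces a forest with $c$ components, there are $|X|+2c$ such links. Then $|X|=3$ and $c=1$, so $X=\{23,01,24\}$ up to renumbering. This is impossible, as the tetrahedron $0234$ would have two broken links, $\{23,04\}$ and $\{24,03\}$. Hence $X$ is a pentagon, and so is its complement. The five links between them exhaust the broken links, and we obtain~(B).

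Otherwise, by passing to complements, no union of level sets has between $3$ and $7$ nodes. If all level sets had at most $2$ nodes, some union would have $3$ or~$4$. So one level set has at least $8$ nodes. If two nodes lie outside it, they are linked, since otherwise six links would be broken. We obtain~(A).
\end{proof}

Up to repetitions, the coordinates of $\varphi$ on these labellings are
\begin{equation}\label{eq_AB}
\text{(A)}\ \ 3a^2,\ \ 4ax-x^2,\ \ 4ay-y^2;\qquad\quad
\text{(B)}\ \ 4ab-a^2,\ \ 4ab-b^2.
\end{equation}

Next consider one tetrahedron, with vertices named $0,1,2,3$. For $\{i,j,k\}=\{1,2,3\}$, put
\begin{gather*}
u_i=s_{0i}-s_{jk},\qquad v_i=s_{0i}+s_{jk},\qquad w_i=v_j+v_k-v_i,\\
D_i=w_jw_k-u_i^2,\qquad E_i=u_ju_k-u_iw_i.
\end{gather*}
These polynomials satisfy the identity
\begin{equation}\label{eq_syzygy}
D_iu_j=-w_kE_j-u_iE_k.
\end{equation}
The four faces have squared sides $(v_i-\sigma_iu_i)/2$, $i=1,2,3$, where $\sigma_i=\pm1$ and $\sigma_1\sigma_2\sigma_3=1$. We expand their squared areas $S_\sigma$ by the rule
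\begin{equation}\label{eq_polar}
\theta(a+a',b+b',c+c')=\theta(a,b,c)+2\sum_{\mathrm{cyc}}a'(b+c-a)+\theta(a',b',c').
\end{equation}
Since $\theta(v_1,v_2,v_3)=w_1w_2+w_2w_3+w_3w_1$, this gives $64S_\sigma=\sum_i (D_i+2\sigma_iE_i)$. Therefore,
\begin{equation}\label{eq_DE}
D_1+D_2+D_3=16\sum_\sigma S_\sigma,\qquad E_i=8\sum_\sigma\sigma_iS_\sigma.
\end{equation}
In particular, $\varphi(s)=\tau$ implies $D_1+D_2+D_3=12$ and $E_1=E_2=E_3=0$.

\begin{lem}\label{lem_fibre}
\textup{(i)} The fibre $\varphi^{-1}(\tau)$ consists of $64$ points: those of form \textup{(A)} with $a=\pm1$ and $x,y\in\{a,3a\}$, and those of form \textup{(B)} with $b=-a$ and $a^2=-3/5$. The differential of $\varphi$ is invertible at each of them.

\textup{(ii)} Every sequence $s^{(\nu)}$ with $\varphi(s^{(\nu)})\to\tau$ is bounded.
\end{lem}

\begin{proof}
(i) We solve $\varphi(s)=\tau$ over the local ring $\C[\varepsilon]/(\varepsilon^2)$. In every tetrahedron some $D_i$ is invertible, so $u_j=u_k=0$ by~\eqref{eq_syzygy}. Thus $s$ is balanced, and it remains to equate the expressions~\eqref{eq_AB} to~$3$. Note that in a local ring, if $fg=0$ and $f-g$ is invertible, then $f=0$ or $g=0$.

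In case (A) we get $a=\pm1$ and $(x-a)(x-3a)=(y-a)(y-3a)=0$, so $x,y\in\{a,3a\}$. The label $3a$ occurs on no edge, on one edge, or on two disjoint edges, which gives $2(1+10+15)=52$ solutions. In case (B) the element $b$ is invertible and $a^2=b^2$. So either $b=a$, which falls under~(A), or $b=-a$ and $a=\pm\sqrt{-3/5}$. The latter gives $12$ solutions, one for each $5$-cycle carrying the label $\sqrt{-3/5}$.

All these solutions have coordinates in $\C$. Since $\varphi(s+\varepsilon\xi)=\varphi(s)+\varepsilon\, d\varphi_s(\xi)$ for $s,\xi\in\C^{10}$, the differential has zero kernel at each of them.

(ii) Otherwise, passing to a subsequence, we have $\|s^{(\nu)}\|\to\infty$ and $s^{(\nu)}/\|s^{(\nu)}\|\to s^*\ne0$. By homogeneity, $\varphi(s^*)=0$. In every tetrahedron, \eqref{eq_DE} shows that $E_1,E_2,E_3$ tend to $0$ along $s^{(\nu)}$, while some $|D_i|$ exceeds $3$ infinitely often. Dividing~\eqref{eq_syzygy} by $\|s^{(\nu)}\|$, we get $u_j(s^*)=u_k(s^*)=0$. Thus $s^*$ is balanced. But in each case of~\eqref{eq_AB} the expressions vanish simultaneously only if all labels are zero, a contradiction.
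\end{proof}

We shall use the following standard fact, see~\cite[Proposition~7.16]{Har92}. If $f$ is a tuple of polynomials in $s$ and $\C(s)$ has finite degree $d$ over $\C(f)$, then $f^{-1}(f(s))$ has exactly $d$ points for all $s$ in a dense Zariski open set. If $f$ has rational coefficients, then also $d=[\Q(s):\Q(f)]$, by extension of scalars.

\begin{proof}[Proof of Theorems~\ref{theorem_fields} and~\ref{theorem_degree_W} for $n=4$]
By Lemma~\ref{lem_fibre} and the inverse function theorem, every point sufficiently close to $\tau$ has one pre-image near each point of $\varphi^{-1}(\tau)$, and no other pre-images. Hence $[K_1:K_2]=64$.

We claim that the value of $W$ at $\pm(1,\ldots,1)$ is taken nowhere else on $\varphi^{-1}(\tau)$. As $W(-s)=W(s)$, in case (A) we may assume that $a=1$, $s_{12}=x$, $s_{34}=y$. Then
\[
\det 2G=\begin{vmatrix}2&2-x&1&1\\2-x&2&1&1\\1&1&2&2-y\\1&1&2-y&2\end{vmatrix}
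=xy\bigl((4-x)(4-y)-4\bigr).
\]
This is $5$ for $x=y=1$, and is $-3$ or $-27$ for the other $x,y\in\{1,3\}$. In case~(B), $\det 2G$ is an integer multiple of $a^4=9/25$, and so is not~$5$. The claim follows.

Consequently, for all $s$ near $(1,\ldots,1)$, the fibre of the map $(\varphi,W)$ through $s$ is $\{s,-s\}$. Therefore $[K_1:K_2(W)]=2$ and $[K_2(W):K_2]=32$.
\end{proof}

For higher dimensions we need only one consequence of the above: the squared edge lengths of a $4$-simplex are algebraic over the field generated by its squared areas.

\begin{proof}[Proof of Theorems~\ref{theorem_fields} and~\ref{theorem_degree_W} for $n\ge5$]
Every edge lies in a $4$-face, so the extension $K_1/K_2$ is finite. Take any embedding $K_1\to\F$ over $K_2$, and let $s'_{ij}$ be the image of~$s_{ij}$. Let $J\subset I$ be a $5$-element set containing $i$ and~$j$. Then $s_{ij}$, and hence $s'_{ij}$, is algebraic over the field generated by the squared areas of the triangles in~$J$. So $s_{ij}'$ is algebraic over $\Q(s_{kl}:k,l\in J)$.

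The derivations $\partial/\partial s_{kl}$ extend uniquely to commuting derivations of~$\F$, and it follows that $\partial s'_{ij}/\partial s_{kl}=0$ whenever $\{k,l\}\not\subset J$. As $|I|\ge6$, we can choose $J$ to miss any given vertex other than $i$ and~$j$. Thus $\partial s'_{ij}/\partial s_{kl}=0$ for all $\{k,l\}\ne\{i,j\}$.

Let $x,y,z$ be the squared sides of a triangle, and let $X,Y,Z$ be their images. Differentiating $\theta(X,Y,Z)=\theta(x,y,z)$ first in $x$ and then in~$y$, we get
\begin{equation}\label{eq_diff}
X_x\,(Y+Z-X)=y+z-x,\qquad X_xY_y=1.
\end{equation}
By symmetry $Y_yZ_z=Z_zX_x=1$ as well, so $X_x=Y_y=Z_z=\pm1$. Now the first equation in~\eqref{eq_diff} and its two analogues give $(X,Y,Z)=\pm(x,y,z)$. The sign is the same for triangles with a common edge, hence for all triangles.

So the only embeddings are the automorphisms $s\mapsto s$ and $s\mapsto -s$, both of which do fix~$K_2$. Hence $K_1/K_2$ is a Galois extension of degree~$2$, and $K_2$ consists of all even rational functions. Theorem~\ref{theorem_degree_W} follows because $W(-s)=(-1)^nW(s)$.
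\end{proof}

\section{Failure of integrality}\label{section_negative}

Let $R_2'\subset K_1$ be the $\Q$-algebra generated by all $S_{ijk}$. Since $R_2$ is integral over~$R_2'$, the element $V$ is integral over $R_2$ if and only if $W$ is integral over~$R_2'$.

\begin{lem}\label{lem_negative}
If $n$ is odd or $n=4$, then $W$ is not integral over $R_2'$.
\end{lem}

\begin{proof}
A monic relation would be a polynomial identity in~$s$, so $W$ would be bounded on every set of complex points $s$ on which all $S_{ijk}$ are bounded. We give two families violating this as $t\to\infty$. Both are variants of the examples in~\cite[Section~3]{Gai13}.

Let $n=2r+1$. Take a basis $e,f_1,\ldots,f_r,g_1,\ldots,g_r$ of $\C^n$ and the symmetric bilinear form with $(e,e)=t$, $(f_i,g_i)=1$, and all other products of basis vectors zero. As vertices take the two groups $0,f_1,\ldots,f_r$ and $e,e+g_1,\ldots,e+g_r$. Squared distances are $0$ within a group, and $t$ or $t-2$ between the groups. Every triangle has two vertices in one group, and $\theta(0,b,c)=-(b-c)^2$. Hence all $S_{ijk}$ are constant, whereas $\det G=(-1)^rt$.

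Let $n=4$. Give four points $p_0,p_1,p_2,p_3$ the graph metric of a $4$-cycle, and put $p_4=p_0$. Every triangle has squared sides $(1,1,4)$ or $(0,b,b)$, so all $S_{ijk}$ vanish. The Gram matrix is $B\oplus(0)$, where
\[
B=\begin{pmatrix}1&2&-1\\2&4&2\\-1&2&1\end{pmatrix},\qquad\det B=-16.
\]
The entries of $G$ are linear coordinates on the space of all~$s$, and the $S_{ijk}$ are quadratic forms in them. So for $G=tB\oplus(t^{-1})$ all $S_{ijk}$ stay bounded, whereas $\det G=-16t^2$.
\end{proof}

\section{Valuations and projection along an edge}\label{section_valuations}

An element of a field is integral over a subring if and only if it belongs to every valuation ring of the field that contains this subring~\cite[Corollary~5.22]{AtMa69}. So fix a valuation $|\cdot|$ of $K_1$, written multiplicatively, such that $|x|\le1$ for all $x\in R_2'$. Then $|x+y|\le\max(|x|,|y|)$, non-zero rational numbers have value~$1$, and the residue field has characteristic~$0$. For $a\in K_1$, the symbol $O(a)$ stands for an element of value at most~$|a|$, or for a vector or matrix of such elements.

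In this section we assume that $\max|s_{ij}|>1$, and call an edge \emph{longest} if it attains this maximum. Renumber the vertices so that
\begin{equation}\label{eq_choice}
\text{the edge $01$ is longest, and no ratio $s_{ij}/s_{01}$ has residue $1/4$.}
\end{equation}
This is possible. Otherwise there would be an infinite sequence of longest edges whose ratios to the first have the pairwise distinct residues $1,4^{-1},4^{-2},\ldots$, while there are only finitely many edges.

Realise the simplex in $K_1^n$ with the bilinear form~$G$, and move the origin to the midpoint of $p_0p_1$. Thus $p_0=-e$ and $p_1=e$. Write $p_i=y_ie+q_i$ with $(q_i,e)=0$, and put
\[
t=(e,e)=s_{01}/4,\qquad h_{ij}=(q_i,q_j),\qquad H=(h_{ij})_{i,j=2}^n.
\]
Then $|t|>1$, $y_0=-1$, $y_1=1$, $h_{0i}=h_{1i}=0$, and
\begin{equation}\label{eq_WH}
(n!)^2\,W=4t\det H.
\end{equation}
Similarly, $S_{01i}=th_{ii}$, so $h_{ii}=O(t^{-1})$. Hence, for all $i,j\in I$,
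\begin{equation}\label{eq_s}
s_{ij}=t(y_i-y_j)^2-2h_{ij}+O(t^{-1}).
\end{equation}
We have $y_i=(s_{0i}-s_{1i})/s_{01}=O(1)$, and so $h_{ij}=O(t)$. If $|y_i|<1$, then by~\eqref{eq_s} the ratio $s_{0i}/s_{01}$ has residue~$1/4$, contrary to~\eqref{eq_choice}. Thus
\begin{equation}\label{eq_unit}
|y_i|=1\quad\text{for all }i\in I.
\end{equation}

\begin{lem}\label{lem_relations}
Put $c_i=2t(y_i^2-1)$. For all $i,j,k\in I$, not necessarily distinct,
\begin{gather}
(y_i+y_j)\,h_{ij}=O(t^{-1}),\label{eq_a}\\
h_{ij}(h_{ij}-c_i)=O(1),\label{eq_b}\\
h_{ij}c_k+h_{jk}c_i+h_{ki}c_j=2(h_{ij}h_{jk}+h_{jk}h_{ki}+h_{ki}h_{ij})+O(1).\label{eq_c}
\end{gather}
\end{lem}

\begin{proof}
We have $\theta(s_{ij},s_{jk},s_{ki})=O(1)$; the left-hand side is zero if two indices coincide. Substitute~\eqref{eq_s}. The terms $O(t^{-1})$ contribute $O(1)$, since all other terms are~$O(t)$. Now expand by~\eqref{eq_polar}, with $a=t(y_i-y_j)^2$, $a'=-2h_{ij}$, and so on cyclically. Here $\theta(a,b,c)=0$ and $b+c-a=2t(y_k-y_i)(y_k-y_j)$. After division by~$4$ we obtain
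\begin{equation}\label{eq_master}
\sum_{\mathrm{cyc}}h_{ij}\bigl(h_{jk}+h_{ki}-h_{ij}-2t(y_k-y_i)(y_k-y_j)\bigr)=O(1),
\end{equation}
the sum being over the cyclic permutations of $i,j,k$. For $k=0$ and $k=1$ this reads $h_{ij}\bigl(h_{ij}+2t(1\pm y_i)(1\pm y_j)\bigr)=O(1)$. The difference of these two relations gives~\eqref{eq_a}.

By~\eqref{eq_a}, we may replace $y_k-y_j$ by $y_k+y_i$ in the general term of~\eqref{eq_master}. This yields
\[
\sum_{\mathrm{cyc}}h_{ij}(h_{jk}+h_{ki}-c_k)-\sum_{\mathrm{cyc}}h_{ij}(h_{ij}-c_i)=O(1).
\]
Since $c_0=0$, the case $k=0$ is~\eqref{eq_b}. So the second sum is always $O(1)$, which gives~\eqref{eq_c}.
\end{proof}

\begin{lem}\label{lem_minors}
Every minor of $H$ of order $r\ge4$ is $O(1)$.
\end{lem}

\begin{proof}
Let $m$ be an entry of $H$ of maximal value. If $|m|\le1$, there is nothing to prove. Otherwise $m$ is off the diagonal, say $m=h_{23}$. Write $x\approx x'$ if $x-x'=O(m^{-1})$. We shall find numbers $a_i,b_i\in\{0,1\}$ such that, for all $i$ and~$j$,
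\begin{equation}\label{eq_rank2}
h_{ij}\approx m(a_ib_j+a_jb_i).
\end{equation}
Note that changing the factors of a product $O(m)\cdot O(m)$ by $O(m^{-1})$ changes the product by~$O(1)$.

By~\eqref{eq_b}, $c_2\approx c_3\approx m$. By~\eqref{eq_b} again, $h_{2i}(h_{2i}-m)=O(1)$. One of the two factors has value~$|m|$, so $h_{2i}\approx a_im$ with $a_i\in\{0,1\}$. Likewise $h_{3i}\approx b_im$ with $b_i\in\{0,1\}$. If $a_i=b_i=1$, then by~\eqref{eq_a} the sums $y_2+y_3$, $y_2+y_i$, $y_3+y_i$ all have values less than~$1$. Then so does $y_2$, contrary to~\eqref{eq_unit}. Hence $a_ib_i=0$.

Now~\eqref{eq_c} for the triple $2,3,i$ gives $c_i\approx(a_i+b_i)m$. Then~\eqref{eq_c} for the triple $2,i,j$ gives
\[
(2a_i+2a_j-1)\,h_{ij}\approx m\bigl(a_i(a_j+b_j)+a_j(a_i+b_i)-2a_ia_j\bigr)=m(a_ib_j+a_jb_i).
\]
The integer $2a_i+2a_j-1$ is never zero. It equals $1$ whenever the right-hand side is non-zero, because then exactly one of $a_i,a_j$ is~$1$. This proves~\eqref{eq_rank2}.

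Thus $H=M+O(m^{-1})$, where $M=O(m)$ has rank at most~$2$. Expand a minor of order $r$ by linearity in its columns. A non-zero term takes at most two columns from~$M$, so it is $O(m^2\cdot m^{-(r-2)})=O(m^{4-r})$. This is $O(1)$ for $r\ge4$.
\end{proof}

\section{Proof of Theorem~\ref{theorem_integral}}\label{section_final}

In view of Lemma~\ref{lem_negative}, let $n\ge6$ be even. We must show that $|W|\le1$ for every valuation of $K_1$ that is at most $1$ on~$R_2'$. If all $|s_{ij}|\le1$, this is clear from~\eqref{eq_Gram}. Otherwise we are in the setting of section~\ref{section_valuations}.

Put $Y=\diag(y_2,\ldots,y_n)$. The matrix $YH-HY$ is skew-symmetric of odd order $n-1$, so it annihilates some non-zero vector $z\in K_1^{n-1}$. Scale $z$ so that $\max|z_i|=1$. By~\eqref{eq_a},
\[
2YHz=(YH+HY)z=O(t^{-1}),
\]
and so $Hz=O(t^{-1})$ by~\eqref{eq_unit}. The entries of the adjugate matrix $\adj H$ are, up to sign, minors of order $n-2\ge4$. They are $O(1)$ by Lemma~\ref{lem_minors}. Hence
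\[
(\det H)\,z=(\adj H)\,Hz=O(t^{-1}).
\]
Thus $\det H=O(t^{-1})$, and~\eqref{eq_WH} gives $|W|\le1$. \qed

\end{document}
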